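\documentclass[leqno]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\un}{{\mathbf 1}}
\newcommand{\les}{\lesssim}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Fefferman--Stein inequalities and tempered sequences]{Fefferman--Stein maximal inequalities along tempered F{\o}lner sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be the ergodic maximal operator along a tempered F{\o}lner sequence of a countable amenable group $G$. We determine the exponents for which Lindenstrauss's maximal theorem has the vector-valued extension
$$\Big\|\Big(\sum_j(Mf_j)^q\Big)^{1/q}\Big\|_p\les\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_p .$$
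If $G$ is abelian, this holds for all $1<p,q<\infty$. For arbitrary $G$ we prove the weak type $(1,1)$ form of the inequality, which yields the range $1<p\le q$. No larger range is possible: there is a tempered F{\o}lner sequence in a finitely generated group for which the inequality fails whenever $p>q$.

We also construct a finite measure on the plane whose centered Hardy--Littlewood maximal operator fails the same inequality whenever $p>q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable amenable group acting by measure preserving transformations on a $\sigma$-finite measure space $(X,\mu)$. Given a sequence $\{F_n\}_{n\ge1}$ of nonempty finite subsets of $G$, put
$$A_nf(x)=\frac1{|F_n|}\sum_{g\in F_n}f(gx),\qquad Mf=\sup_{n\ge1}A_n|f|.$$
The sequence is \emph{F{\o}lner} if $|gF_n\setminus F_n|=o(|F_n|)$ for every $g\in G$. Write $F_{<n}=\bigcup_{k<n}F_k$. The sequence is \emph{tempered}, with constant $K\ge1$, if it satisfies Shulman's condition
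\begin{equation}\label{temp}
|F_{<n}^{-1}F_n|\le K|F_n|,\qquad n\ge1.
\end{equation}
Lindenstrauss \cite{Li} proved that for every tempered F{\o}lner sequence, $M$ is of weak type $(1,1)$ and hence bounded on $L_p(X)$ for $p>1$. This is the estimate behind the pointwise ergodic theorem for amenable groups.

\smallskip

For a finite sequence of functions $f=\{f_j\}$, set $|f|_q=(\sum_j|f_j|^q)^{1/q}$ and $Mf=\{Mf_j\}$. Fefferman and Stein \cite{FS} showed that the Hardy--Littlewood maximal operator satisfies
\begin{align}
\big\|\,|Mf|_q\big\|_p&\les\big\|\,|f|_q\big\|_p, \label{strong}\\
\big\|\,|Mf|_q\big\|_{1,\infty}&\les\big\|\,|f|_q\big\|_1 \label{weak}
\end{align}
for all $1<p,q<\infty$. Throughout the paper, the constants implied by $\les$ may depend on the exponents and on the constant of temperedness, but not on $f$ or on the number of its components.

We study whether Lindenstrauss's theorem extends in the same way. For $1<p\le q$, inequality \eqref{strong} follows from the scalar theorem by interpolation between $q=p$ and $q=\infty$. The question therefore concerns the range $p>q$ and the endpoint \eqref{weak}.

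Both inequalities are known for the balls of a doubling metric measure space \cite{GLY}. For the Ces\`aro means of a semigroup, \eqref{strong} was proved in part by Charpentier and Deleaval \cite{CD}, and for all exponents by Xu \cite{Xu}, who used dilation and transference. The same method applies to any averages that are dominated by the Ces\`aro means of one Markov operator. Chakraborty, Xia and Zacharias \cite{CXZ} obtain such a domination along suitable subsequences of two-sided F{\o}lner sequences. These results use more than \eqref{temp}. We know of no earlier result, for $p>q$ or for $p=1$, under \eqref{temp} alone.

It turns out that the answer depends on the group.

\begin{thm}\label{thA}
Let $\{F_n\}$ be a tempered F{\o}lner sequence in a countable abelian group. Then \eqref{strong} holds for every measure preserving action and all $1<p,q<\infty$.
\end{thm}

No assumption is made on the shape of the $F_n$. Even in $\Z$ they need not be intervals, they need not increase, and the ratios $|F_n-F_n|/|F_n|$ may be unbounded. Commutativity enters only through Pl\"unnecke's inequality, which shows that \eqref{temp} improves itself when the sequence is split into three subsequences.

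\begin{cor}\label{corT}
Let $1<p,q<\infty$ and let $T$ be a positive contraction on $L_p(X)$. Let $\{F_n\}$ be a tempered F{\o}lner sequence in $\Z$ consisting of sets of nonnegative integers. Then \eqref{strong} holds for
$$Mf=\sup_{n\ge1}\frac1{|F_n|}\sum_{k\in F_n}T^k|f|.$$
\end{cor}

For general groups the endpoint estimate remains true, while the whole range $p>q$ may be lost.

\begin{thm}\label{thB}
\begin{enumerate}[\rm(i)]
\item Let $\{F_n\}$ be a tempered F{\o}lner sequence in any countable amenable group. Then \eqref{weak} holds for every measure preserving action and every $1<q<\infty$.
\item There exist a finitely generated amenable group and an increasing tempered F{\o}lner sequence in it such that \eqref{strong} fails for all $1<q<p<\infty$, in every free measure preserving action on a standard probability space.
\end{enumerate}
\end{thm}

Besicovitch's covering theorem is the other classical source of maximal inequalities without doubling. It implies that for every Radon measure $\mu$ on $\R^d$, the centered maximal operator
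$$M_\mu f(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu$$
is of weak type $(1,1)$. Here $B(x,r)$ is the closed Euclidean ball. Thus $M_\mu$ satisfies \eqref{strong} for $1<p\le q$. Sawano \cite{Sa} proved \eqref{strong} for all $1<p,q<\infty$ when the denominator is replaced by $\mu(B(x,\kappa r))$ with $\kappa>1$. We show that this enlargement cannot be omitted.

\begin{thm}\label{thC}
For every $d\ge2$ there is a finite measure $\mu$ on $\R^d$ such that $M_\mu$ fails \eqref{strong} for all $1<q<p<\infty$.
\end{thm}

Section~\ref{sec-tools} reduces the problem to the group itself and introduces the decomposition on which the positive results rest. Theorems~\ref{thA} and~\ref{thB} are proved in Sections~\ref{sec-A} and~\ref{sec-B}. The last section contains the proof of Theorem~\ref{thC}, some complements and two problems.

\section{Transference and the filling scheme}\label{sec-tools}

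We say that an inequality holds \emph{on $G$} if it holds for the action of $G$ on itself by left translations, with counting measure. In that case the adjoint of $A_n$ is
$$A_n^*v(y)=\frac1{|F_n|}\sum_{g\in F_n}v(g^{-1}y).$$
Put $M_Nf=\max_{n\le N}A_n|f|$. By monotone convergence, an estimate for $M$ on $G$ needs to be proved only for $M_N$, uniformly in $N$, and for nonnegative finitely supported functions. We use this reduction without further mention. None of our estimates on $G$ requires the F{\o}lner property.

If $\pi$ is a representation of $G$ by positive isometries of $L_p(X)$, we define $M^\pi$ and $M_N^\pi$ by means of the averages $|F_n|^{-1}\sum_{g\in F_n}\pi(g^{-1})$. This covers measure preserving actions. The first lemma is the transference principle of Calder\'on \cite{Ca} and Coifman and Weiss \cite{CW}, in the vector-valued form used in \cite[Section~2]{Xu}.

\begin{lem}\label{transfer}
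Let $G$ be amenable.
\begin{enumerate}[\rm(i)]
\item If \eqref{strong} holds on $G$, it holds for every representation by positive isometries of an $L_p$-space. If \eqref{weak} holds on $G$, it holds for every measure preserving action.
\item If \eqref{strong} holds for one free measure preserving action on a standard probability space, it holds on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $N$ and choose a nonempty finite set $\Phi\subset G$ such that $\Phi'=F_{<N+1}\Phi$ satisfies $|\Phi'|\le2|\Phi|$. For $x\in X$ define a vector-valued function on $G$ by
$$u_x(y)=\un_{\Phi'}(y)\,\big(\pi(y^{-1})f\big)(x).$$
A positive isometry of $L_p$ is a lattice homomorphism. Hence for $y\in\Phi$ and almost every $x$,
$$|M_Nu_x(y)|_q=\big(\pi(y^{-1})|M^\pi_Nf|_q\big)(x).$$
It follows that
$$|\Phi|\,\big\|\,|M_N^\pi f|_q\big\|_p^p\le\int_X\sum_{y\in G}|M_Nu_x(y)|_q^p\,d\mu(x)\les\int_X\sum_{y\in G}|u_x(y)|_q^p\,d\mu(x)=|\Phi'|\,\big\|\,|f|_q\big\|_p^p .$$
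For a measure preserving action, the same identity and \eqref{weak} on $G$ give
$$|\Phi|\,\mu\{|M_Nf|_q>\lambda\}\le\int_X\big|\{y:|M_Nu_x(y)|_q>\lambda\}\big|\,d\mu(x)\les\frac{|\Phi'|}\lambda\big\|\,|f|_q\big\|_1 .$$

(ii) Let $u=\{u_j\}$ be nonnegative and finitely supported on $G$. Let $D$ be a finite set containing the supports of $u$ and $M_Nu$. Since the action is free, there is a set $Z\subset X$ of positive measure whose translates $yZ$, $y\in D$, are disjoint. Put $f=u(y)$ on $yZ$ for $y\in D$, and $f=0$ elsewhere. Then $M_Nf\ge M_Nu(y)$ on $yZ$, so the inequality for $f$ implies the one for $u$.
\end{proof}

We will apply Lindenstrauss's theorem to sequences that need not be F{\o}lner. We therefore include a proof, which is a deterministic version of the covering argument of \cite{Li}.

\begin{lem}\label{scalar}
If $\{F_n\}$ satisfies \eqref{temp}, then $\lambda\,|\{Mu>\lambda\}|\le2(K+1)\|u\|_1$ for all $u\in\ell_1(G)$ and $\lambda>0$. Consequently $M$ is bounded on $\ell_q(G)$ for $1<q\le\infty$.
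\end{lem}

\begin{proof}
Let $u\ge0$ be finitely supported. Partition $D=\{M_Nu>\lambda\}$ into sets $D_1,\dots,D_N$ with $A_nu>\lambda$ on $D_n$. For $n=N,N-1,\dots,1$ define successively
$$\Psi_n=\sum_{n<m\le N}\frac1{|F_m|}\sum_{x'\in D_m'}\un_{F_{<m}^{-1}F_mx'},\qquad D_n'=\{x\in D_n:\Psi_n(x)\le1\}.$$
Let $D'=\bigcup_nD_n'$. We have $\Psi_1>1$ on $D\setminus D'$, and $\|\Psi_1\|_1\le K|D'|$ by \eqref{temp}. Thus $|D|\le(K+1)|D'|$.

Let $\varphi_m=A_m^*\un_{D_m'}$, so that $0\le\varphi_m\le1$. We claim that $\sum_m\varphi_m\le2$. Take a point $y$ where the sum is positive, and let $n$ be the least index with $\varphi_n(y)>0$. Then $y\in F_nx$ for some $x\in D_n'$. If $m>n$ and $y\in F_mx'$, then $x\in F_{<m}^{-1}F_mx'$. Hence $\sum_{m>n}\varphi_m(y)\le\Psi_n(x)\le1$, which proves the claim. Finally,
$$\lambda|D'|\le\sum_m\langle A_mu,\un_{D_m'}\rangle=\sum_m\langle u,\varphi_m\rangle\le2\|u\|_1.$$
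The last assertion follows from the Marcinkiewicz theorem.
\end{proof}

The next lemma replaces the Calder\'on--Zygmund decomposition. It is a finite version of the filling scheme of Chacon and Ornstein \cite{CO}. A related device, partial balayage, has recently been used for dimension-free weak type estimates; see \cite{SS}.

\begin{lem}\label{fill}
Let $V_1,\dots,V_N$ be finite subsets of $G$, let $w:G\to[0,\infty)$ be finitely supported, and let $\lambda>0$. There exist a set $\Omega\subset G$ with $|\Omega|\le\|w\|_1/\lambda$ and a decomposition into nonnegative terms
$$w=\sum_{m=1}^{N+1}w_m,\qquad w_m(x)=\sum_{h\in V_m}w_m(x,h)\quad(m\le N),$$
with the following properties:
\begin{enumerate}[\rm(a)]
\item $\displaystyle\sum_{m\le N}\sum_{h\in V_m}w_m(h^{-1}z,h)\le\lambda$ for every $z\in G$;
\item if $w_m(x)>0$ and $n<m\le N+1$, then $V_nx\subset\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
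Give each point $x$ a supply $w(x)$ and, separately, an empty container of capacity $\lambda$. Run through the finitely many triples $(m,x,h)$ with $m\le N$, $w(x)>0$ and $h\in V_m$, in any order in which $m$ is nondecreasing. At the step $(m,x,h)$, move as much as possible of the remaining supply at $x$ into the container at $hx$, and call this amount $w_m(x,h)$. Let $w_{N+1}$ be the supply left at the end, and let $\Omega$ be the set of points whose containers are then full.

Property (a) and the bound on $|\Omega|$ are immediate. Suppose that $w_m(x)>0$ and $n<m$. Then some supply remained at $x$ after each step $(n,x,h)$ with $h\in V_n$. The container at $hx$ must have been full after that step, and this is (b).
\end{proof}

\section{Proof of Theorem~\ref{thA}}\label{sec-A}

We begin with a criterion valid in any group. It reduces the range $p>q$ to a scalar inequality for slightly larger sets. Put
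$$F_n'=F_n\cup F_nF_{<n}^{-1},\qquad M'u(x)=\sup_{n\ge1}\frac1{|F_n|}\sum_{g\in F_n'}|u(gx)|.$$
Note that $F_n$ is enlarged on the right here, whereas in \eqref{temp} it is enlarged on the left.

\begin{prop}\label{criterion}
Let $1<q<\infty$. If $M'$ is bounded on $\ell_q(G)$ with norm $B$, then \eqref{strong} holds on $G$ for all $q\le p<\infty$, with a constant depending only on $p$, $q$ and $B$.
\end{prop}

\begin{proof}
We first establish an estimate of the kind that occurs in Nikishin's factorization theorem. Let $D\subset G$ be finite and $\lambda>0$. We claim that there is a set $\Omega'$, with $|\Omega'|\le2|D|/\lambda$, such that
\begin{equation}\label{nik}
\sum_{x\in D}\big(M_Nu(x)\big)^q\le(1+B^q)\,\lambda\,\|u\|_q^q\quad\text{for all }u\ge0\text{ vanishing on }\Omega'.
\end{equation}
The set $\Omega'$ does not depend on $u$.

Apply Lemma~\ref{fill} with $w=\un_D$ and $V_m=F_m$, and put
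$$W=\sum_{m\le N}A_m^*w_m,\qquad\Omega'=\Omega\cup\{W>\lambda\}.$$
Since $\|W\|_1\le|D|$, the set $\Omega'$ has the required size. Let $u\ge0$ vanish on $\Omega'$. If $w_{N+1}(x)>0$, then $M_Nu(x)=0$ by (b). Now suppose that $w_m(x,h)>0$ with $m\le N$ and $h\in F_m$. For $n<m$ we have $A_nu(x)=0$, again by (b). For $n>m$ we have $F_nx=(F_nh^{-1})hx\subset F_n'hx$, so $A_nu(x)\le M'u(hx)$. Therefore
\begin{equation}\label{three}
M_Nu(x)\le\max\big(A_mu(x),\,M'u(hx)\big).
\end{equation}
Raise this to the power $q$, multiply by $w_m(x,h)$ and sum over all triples. By Jensen's inequality and (a),
\begin{align*}
\sum_{x\in D}\big(M_Nu(x)\big)^q
&\le\sum_{m\le N}\langle A_m(u^q),w_m\rangle+\sum_{z\in G}\big(M'u(z)\big)^q\sum_{m\le N}\sum_{h\in F_m}w_m(h^{-1}z,h)\\
&\le\langle u^q,W\rangle+\lambda B^q\|u\|_q^q .
\end{align*}
As $W\le\lambda$ on the support of $u$, this proves \eqref{nik}.

Now let $p>q$, let $f=\{f_j\}$ be nonnegative and finitely supported, and take
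$$D=\{x:|M_Nf(x)|_q>1\}.$$
For $i\ge1$ let $\Omega_i$ be the set given by the claim with $\lambda=2^{-i}$. Put $\Omega_0=\emptyset$. Since $M_N\le M'$, inequality \eqref{nik} also holds with $\lambda=1$ and $\Omega'=\Omega_0$. Define
$$G_i=\Omega_{i+1}\setminus(\Omega_0\cup\dots\cup\Omega_i),\qquad i\ge0.$$
Then $|G_i|\le2^{i+2}|D|$, and $f\un_{G_i}$ vanishes on $\Omega_i$. We apply \eqref{nik} to each component, add the results and use H\"older's inequality:
\begin{align*}
\big\|\un_D\,|M_N(f\un_{G_i})|_q\big\|_q
&\les2^{-i/q}\,|G_i|^{\frac1q-\frac1p}\,\big\|\,|f|_q\big\|_p\\
&\les2^{-i/p}\,|D|^{\frac1q-\frac1p}\,\big\|\,|f|_q\big\|_p .
\end{align*}
The part of $f$ outside $\bigcup_iG_i$ vanishes on every $\Omega_i$. Letting $i\to\infty$ in \eqref{nik}, we see that its maximal function is zero on $D$. Summation over $i$ thus yields
$$|D|^{1/q}\le\big\|\un_D\,|M_Nf|_q\big\|_q\les|D|^{\frac1q-\frac1p}\,\big\|\,|f|_q\big\|_p .$$
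By homogeneity, the sublinear operator $f\mapsto|M_Nf|_q$ is of weak type $(p,p)$ for every $p>q$. It is of strong type $(q,q)$ because $M_N\le M'$. The Marcinkiewicz theorem completes the proof.
\end{proof}

Let $U_n=\{e\}\cup F_{<n}\cup F_{<n}^{-1}$. We call $\{F_n\}$ \emph{strongly tempered} if for some constant $L$
\begin{equation}\label{stemp}
|U_n^2F_nU_n|\le L|F_n|,\qquad n\ge1.
\end{equation}

\begin{cor}\label{strongly}
If $\{F_n\}$ is strongly tempered, then \eqref{strong} holds on $G$ for all $1<p,q<\infty$.
\end{cor}

\begin{proof}
The sequence is tempered. So the case $p\le q$ follows from Lemma~\ref{scalar}, by interpolation between $q=p$ and $q=\infty$. Next, $F_n\subset F_n'\subset F_nU_n$, and $F_k'$ is contained in the symmetric set $U_n^2$ for $k<n$. Hence $|F_n'|\le L|F_n|$ and $\{F_n'\}$ is tempered with constant $L$. By Lemma~\ref{scalar}, $M'$ is bounded on $\ell_q(G)$, and Proposition~\ref{criterion} gives the case $p>q$.
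\end{proof}

In the rest of this section $G$ is abelian and is written additively. The $j$-fold sumset of $Y$ is denoted by $jY$. We use Pl\"unnecke's inequality in the form given by Petridis \cite{Pe}: if $P$ and $Y$ are nonempty finite sets, and $P_0$ minimizes the ratio $\kappa=|P_0+Y|/|P_0|$ among the nonempty subsets of $P$, then
$$|P_0+Y+Z|\le\kappa\,|P_0+Z|\quad\text{for every finite set }Z.$$
Applying this $j$ times, we obtain
\begin{equation}\label{plu}
|Z+jY|\le|P_0+jY+Z|\le\kappa^j|P_0+Z|\le\Big(\frac{|P+Y|}{|P|}\Big)^j\,|P+Z|.
\end{equation}

\begin{lem}\label{split}
Let $\{F_n\}$ be a tempered sequence in an abelian group, with constant $K$. Then each of the sequences $\{F_{3i+r}\}_{i\ge0}$, $r=1,2,3$, is strongly tempered with constant $K(1+K+K^2)^3$.
\end{lem}

\begin{proof}
We use \eqref{plu} twice, both times with $P=F_{n-1}$ and $Z=-F_n$. By \eqref{temp}, $|P+Z|\le K|F_n|$.

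First let $n\ge3$, and take $Y=-F_{<n-1}$ and $j=1$. Then $|P+Y|\le K|P|$, so
$$|F_n+F_{<n-1}|\le K^2|F_n|.$$
For $n\ge4$ we combine this estimate, at the index $n-1$, with \eqref{temp} and get
$$|F_{n-1}+U_{n-2}|\le(1+K+K^2)\,|F_{n-1}|.$$
Now take $Y=U_{n-2}$ and $j=3$. Since $U_{n-2}$ is symmetric,
$$|F_n+3U_{n-2}|\le K(1+K+K^2)^3\,|F_n|.$$
The set $U_{n-2}$ contains $0$ and $\pm F_k$ for all $k\le n-3$. So this gives \eqref{stemp} for each subsequence from its second term on. For the first term \eqref{stemp} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The operator $M$ is dominated by the sum of the maximal operators of the three subsequences in Lemma~\ref{split}. Apply Corollary~\ref{strongly} to each of them, and then Lemma~\ref{transfer}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corT}]
As in \cite{Xu}, we pass to a dilation. By the theorem of Akcoglu and Sucheston \cite{AS}, there exist a space $L_p(\widetilde X)$, a positive isometric embedding $J:L_p(X)\to L_p(\widetilde X)$, a positive invertible isometry $S$ of $L_p(\widetilde X)$ and a positive contractive projection $Q$ on $L_p(\widetilde X)$ such that
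$$JT^k=QS^kJ,\qquad k\ge0.$$
Let $\pi(k)=S^{-k}$. Since $J$ is a lattice homomorphism, $J(M_Nf_j)\le Q(M_N^\pi Jf_j)$ for every $j$. On $\ell_q$-valued functions, $J$ is still an isometry and $Q$ is still a contraction. It remains to apply Theorem~\ref{thA} on $\Z$ and Lemma~\ref{transfer}(i) to $\pi$.
\end{proof}

\section{Proof of Theorem~\ref{thB}}\label{sec-B}

For the first part we apply the filling scheme to $|f|_q$ and move the mass in the opposite direction. The resulting enlargement of $F_n$ is on the left, so it is controlled by \eqref{temp}.

\begin{proof}[Proof of Theorem~\ref{thB}(i)]
By Lemma~\ref{transfer} we may work on $G$. Let $f=\{f_j\}$ be nonnegative and finitely supported, and let $\lambda>0$. Apply Lemma~\ref{fill} with $w=|f|_q$ and $V_m=F_m^{-1}$. With the convention $0/0=0$, put
$$\theta_m(y,h)=\frac{w_m(y,h)}{w(y)},\qquad f^m=\frac{w_m}{w}\,f .$$
Thus $f=\sum_{m\le N+1}f^m$ and $|f^m|_q=w_m$.

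If $m>n$, $y\in F_nx$ and $w_m(y)>0$, then $x\in F_n^{-1}y\subset\Omega$ by (b). Hence $A_nf^m$ vanishes outside $\Omega$ for $m>n$. Outside $\Omega$ we therefore have, componentwise,
\begin{equation}\label{two}
M_Nf\le b+v,\qquad b=\sum_{n\le N}A_nf^n,\quad v=\max_{n\le N}A_n\Big(\sum_{m<n}f^m\Big).
\end{equation}
The first term satisfies
\begin{equation}\label{bad}
\big\|\,|b|_q\big\|_1\le\sum_{n\le N}\|w_n\|_1\le\|w\|_1 .
\end{equation}

To estimate $v$, consider the transported function
$$g(z)=\sum_{m\le N}\sum_{h\in V_m}\theta_m(h^{-1}z,h)\,f(h^{-1}z).$$
By (a) we have $|g|_q\le\lambda$, and clearly $\|\,|g|_q\|_1\le\|w\|_1$. We claim that
\begin{equation}\label{good}
\|v_j\|_q\les\|g_j\|_q\quad\text{for each }j.
\end{equation}
Fix $j$. For a scalar function $u$ on $G$ define
$$T_mu(y)=\sum_{h\in V_m}\frac{\theta_m(y,h)f_j(y)}{g_j(hy)}\,u(hy),\qquad Su=\max_{n\le N}A_n\Big(\sum_{m<n}T_m|u|\Big).$$
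Then $T_mg_j=f_j^m$, so $Sg_j=v_j$. Moreover, for each $z\in G$, the coefficients $\theta_m(y,h)f_j(y)/g_j(hy)$ have sum at most $1$ over the triples $(m,y,h)$ with $hy=z$.

This has two consequences. First, $\sum_m\|T_m|u|\|_1\le\|u\|_1$. Since $Su\le M(\sum_mT_m|u|)$, Lemma~\ref{scalar} shows that $S$ is of weak type $(1,1)$ with constant $2(K+1)$. Second, if $y\in F_nx$, $m<n$ and $h\in V_m$, then $hy\in F_{<n}^{-1}F_nx$. Therefore
$$\sum_{y\in F_nx}\sum_{m<n}T_m|u|(y)\le\sum_{z\in F_{<n}^{-1}F_nx}|u(z)|\le K|F_n|\,\|u\|_\infty,$$
and $S$ is bounded on $\ell_\infty(G)$ with constant $K$. By the Marcinkiewicz theorem, $S$ is bounded on $\ell_q(G)$ with a constant depending only on $K$ and $q$. This proves \eqref{good}.

Adding the $q$-th powers in \eqref{good}, we find
$$\big\|\,|v|_q\big\|_q^q\les\big\|\,|g|_q\big\|_q^q\le\lambda^{q-1}\|w\|_1 .$$
Together with \eqref{two} and \eqref{bad}, this gives
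$$\big|\{|M_Nf|_q>2\lambda\}\big|\le|\Omega|+\big|\{|b|_q>\lambda\}\big|+\big|\{|v|_q>\lambda\}\big|\les\frac{\|w\|_1}\lambda .\qedhere$$
\end{proof}

The mechanism of the second part is easiest to see in the group of finitely supported permutations of $\{0,1,2,\dots\}$. Let $H_n=\Sym\{0,\dots,n\}$, let $t_n$ be the transposition of $0$ and $n$, and put
$$F_n=H_{n-1}\cup H_{n-1}t_n.$$
This sequence is increasing, F{\o}lner and tempered with constant $1$. It even satisfies Tempelman's condition $|F_n^{-1}F_n|\le2|F_n|$. Half of the elements of $F_n$ send $0$ to $n$. So for $f=\{\un_{\{j\}}\}_{1\le j\le N}$ we have $|Mf(0)|_q\ge N^{1/q}/2$, while $\|\,|f|_q\|_p=N^{1/p}$. We now adapt this example to a finitely generated group.

\begin{proof}[Proof of Theorem~\ref{thB}(ii)]
Let $G$ be the group of permutations of $\Z$ generated by the shift $s:z\mapsto z+1$ and the transposition $t$ of $0$ and $1$. Every $h\in G$ can be written uniquely as $s^i\sigma$ with $\sigma$ finitely supported, and we put $\rho(h)=|i|$. For positive integers $r$ and $R$ let
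$$\Phi(r,R)=\big\{s^i\sigma:\ |i|\le r,\ \sigma\in\Sym[-R,R]\big\}.$$
This set has $(2r+1)(2R+1)!$ elements. The identity $s^j\tau s^i\sigma=s^{i+j}(s^{-i}\tau s^i)\sigma$ shows that for given $h$ and $r$,
\begin{equation}\label{absorb}
h\,\Phi(r,R)\subset\Phi(r+\rho(h),R)\quad\text{for all sufficiently large }R.
\end{equation}

We construct finite sets $F_n$ with $\rho\le2^n$ on $F_n$, starting from $F_0=\{e\}$. Given $F_{n-1}$, choose $R_n$ so large that \eqref{absorb} holds with $r=2^n$ and $R=R_n$ for all $h\in F_{n-1}^{-1}\cup\{s,t\}$, and that $\Phi_n=\Phi(2^n,R_n)$ satisfies
\begin{equation}\label{small}
|F_{n-1}|^2\le\frac{|\Phi_n|}{2n}.
\end{equation}
Next choose an integer $y_n>R_n+3\cdot4^n$ such that the interval $y_n+[-2\cdot4^n,2\cdot4^n]$ is disjoint from the corresponding intervals of the earlier steps. Let $a_n\in G$ exchange $z$ and $z+y_n$ for $|z|\le4^n$ and fix all other integers. Put
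$$F_n=F_{n-1}\cup\Phi_na_n .$$

The sequence is increasing. By \eqref{absorb} and \eqref{small}, $|hF_n\setminus F_n|=o(|F_n|)$ for the two generators $h=s,t$. Hence the sequence is F{\o}lner and $G$ is amenable. The sequence is also tempered, because
$$|F_{n-1}^{-1}F_n|\le|F_{n-1}|^2+|\Phi(2^n+2^{n-1},R_n)|\le\tfrac12|\Phi_n|+\tfrac32|\Phi_n|\le2|F_n| .$$

Consider the action of $G$ on $\Z$ with counting measure. Fix $N$ and let $I=[-4^N,4^N]$. For $N<n\le2N$ let $f_n$ be the indicator function of $y_n+[-2\cdot4^N,2\cdot4^N]$. These $N$ functions have disjoint supports, so
$$\big\|\,|f|_q\big\|_p\le(2N|I|)^{1/p}.$$
Let $x\in I$ and $N<n\le2N$. The point $a_nx=x+y_n$ is fixed by $\Sym[-R_n,R_n]$. As $2^n\le4^N$, every element of $\Phi_na_n$ sends $x$ into the support of $f_n$. Hence $A_nf_n(x)\ge|\Phi_n|/|F_n|\ge1/2$, and
$$\big\|\,|Mf|_q\big\|_p\ge\tfrac12N^{1/q}|I|^{1/p}.$$
Letting $N\to\infty$, we see that \eqref{strong} fails for this action whenever $p>q$. By Lemma~\ref{transfer}(i) it fails on $G$. By Lemma~\ref{transfer}(ii) it fails for every free measure preserving action on a standard probability space.
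\end{proof}

\section{Further results and problems}

The example for Theorem~\ref{thC} has the same shape as the preceding one. Many functions with disjoint supports will have maximal functions bounded below at each point of a comparatively small set.

\begin{proof}[Proof of Theorem~\ref{thC}]
It suffices to treat $d=2$, since a measure on $\R^2$ can be placed on a plane in $\R^d$. Let $n=2^N$. By a \emph{symbol} we mean either an integer $j\in\{1,\dots,n\}$ or a dyadic subinterval $I$ of $\{1,\dots,n\}$.

We order the symbols recursively. The list of a singleton $\{j\}$ consists of $\{j\}$ followed by $j$. The list of a longer interval $I$ consists of $I$, then the list of its left half, then the list of its right half. Let $\kappa(\alpha)$ be the position of the symbol $\alpha$ in the list of $\{1,\dots,n\}$.

Attach unit vectors to the symbols by
$$u_j=\Big(\cos\frac jn,\ \sin\frac jn\Big),\qquad u_I=(\sin\beta_I,\ -\cos\beta_I),\quad\beta_I=\frac{\max I+1/2}{n}.$$
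Then $\langle u_k,u_j\rangle>0$ for all $j$ and $k$. The number $\langle u_I,u_j\rangle=\sin(\beta_I-j/n)$ is positive if $j\le\max I$ and negative otherwise. For a large $R>2$ put
$$z_\alpha=R^{\kappa(\alpha)}u_\alpha,\qquad\mu_N=\sum_j\delta_{z_j}+\sum_I|I|\,\delta_{z_I}.$$

Fix $j\in I$ and let $B$ be the closed ball with center $z_j$ and radius $|z_j-z_I|$. A point $z$ lies in $B$ exactly when $\psi(z)\ge\psi(z_I)$, where $\psi(z)=2\langle z,z_j\rangle-|z|^2$. We have
$$\psi(z_\alpha)=R^{\kappa(\alpha)+\kappa(j)}\big(2\langle u_\alpha,u_j\rangle-R^{\kappa(\alpha)-\kappa(j)}\big).$$
This is negative if $\kappa(\alpha)>\kappa(j)$. If $\kappa(\alpha)<\kappa(j)$, the bracket tends to the nonzero number $2\langle u_\alpha,u_j\rangle$ as $R\to\infty$. We can therefore choose $R$ so large that, for all pairs $j\in I$, we have $\psi(z_I)>0$ and
$$z_\alpha\in B\ \Longrightarrow\ \kappa(I)\le\kappa(\alpha)\le\kappa(j)\ \text{ and }\ \langle u_\alpha,u_j\rangle>0 .$$
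The first condition says that $\alpha$ belongs to the list of $I$ and does not come after $j$. Thus $\alpha$ is either an element of $I$ or a dyadic interval $J\subset I$ with $\min J\le j$. In the latter case the second condition gives $j\le\max J$. Consequently
$$\mu_N(B)\le|I|+\sum_{J:\ j\in J\subset I}|J|\le3|I|.$$

Let $f_I=\un_{\{z_I\}}$. We have shown that $M_{\mu_N}f_I(z_j)\ge1/3$ for each of the $N+1$ dyadic intervals $I$ containing $j$. For $f=\{f_I\}$ this gives
$$\big\|\,|M_{\mu_N}f|_q\big\|_p\ge\tfrac13(N+1)^{1/q}n^{1/p},\qquad\big\|\,|f|_q\big\|_p=(N+1)^{1/p}n^{1/p}.$$
The ratio of these quantities tends to infinity with $N$ if $p>q$. It is unchanged when $\mu_N$ is translated, dilated or multiplied by a constant. So we may normalize $\mu_N$ to have mass $2^{-N}$ and support in the unit disc centered at $(10N,0)$. The balls used for one value of $N$ then miss the supports of all the other measures, and $\mu=\sum_N\mu_N$ has the required property.
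\end{proof}

\begin{remark}
Suppose that $\{F_n\}$ is a two-sided F{\o}lner sequence, that is, $|gF_nh\setminus F_n|=o(|F_n|)$ for all $g,h\in G$. Such sequences exist in every countable amenable group \cite{Na}. For each finite set $U\ni e$ we have $|U^2F_nU|/|F_n|\to1$, so there is a strongly tempered subsequence. By Corollary~\ref{strongly}, inequality \eqref{strong} holds along it for all $1<p,q<\infty$. A statement of this kind can also be derived from \cite{CXZ}. The failure in Theorem~\ref{thB}(ii) is thus due to a lack of right invariance.
\end{remark}

\begin{remark}
By Lemma~\ref{scalar}, the norm of $M$ on $\ell_p(G)$ is $O(K^{1/p})$. The constant in Theorem~\ref{thA} can grow much faster with $K$. Take an integer $k\ge2$ and $G=\Z_{k+1}\times\Z_k^k$. Let $e_1,\dots,e_k$ be the standard generators of $\Z_k^k$, and let $H_c$ be the subgroup generated by $e_1,\dots,e_{c-1}$. Order the sets
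$$F_{c,i}=\{c\}\times(H_c+ie_c),\qquad 1\le c\le k,\quad0\le i<k,$$
lexicographically, and continue the sequence with $G$ itself. For $c'<c$ the set $F_{c,i}-F_{c',i'}$ is a coset of $\{0\}\times H_c$ that does not depend on $i'$. For $c'=c$ it is also such a coset. Hence the sequence is tempered with constant $K=2k$.

Let $f_{c,j}$ be the indicator function of $\{(c,z):z_c=j\}$. These $k^2$ functions have disjoint supports, and $Mf_{c,j}=1$ on $\{0\}\times\Z_k^k$ for all $c$ and $j$. So the constant in \eqref{strong} is at least $k^{2/q-1/p}$. This is superlinear in $K$ when $2/q>1+1/p$.
\end{remark}

Our arguments also give an extrapolation result for Banach lattices. For functions with values in a Banach lattice $E$, define $M_N$ by means of the lattice operations of $E$.

\begin{prop}\label{lattice}
Let $G$ be a countable abelian group and $E$ a Banach lattice. Suppose that for some $1<q<\infty$ and every tempered sequence in $G$, the operators $M_N$ are uniformly bounded on $\ell_q(G;E)$. Then the same holds on $\ell_p(G;E)$ for every $1<p<\infty$. In particular, this conclusion holds for $E=L_{q_1}(L_{q_2}(\cdots(L_{q_k})))$ with $1<q_1,\dots,q_k<\infty$.
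\end{prop}

\begin{proof}
By Lemma~\ref{split} we may assume that $\{F_n\}$ is strongly tempered. Then $\{F_n'\}$ is tempered and $|F_n'|\les|F_n|$, so the truncations $M_N'$ of $M'$ are uniformly bounded on $\ell_q(G;E)$. Inequality \eqref{three} holds in $E$, with $M_N'$ in place of $M'$. It implies that
$$\|M_Nu(x)\|_E^q\le2^{q-1}\big(A_m(\|u\|_E^q)(x)+\|M_N'u(hx)\|_E^q\big).$$
This yields the $E$-valued form of \eqref{nik}, with an extra factor $2^{q-1}$. The remainder of the proof of Proposition~\ref{criterion}, with $\|\cdot\|_E$ in place of $|\cdot|_q$, covers the case $p>q$.

For $p<q$, follow the proof of Theorem~\ref{thB}(i) with $w=\|f\|_E$. Since $G$ is abelian, $F_{<n}^{-1}F_n\subset F_n'$, and so $v\le M_N'g$. This replaces \eqref{good} and gives the weak type $(1,1)$ estimate. We conclude by the Marcinkiewicz theorem.

The last assertion follows by induction on $k$, starting from Lemma~\ref{scalar}, because $\ell_q(G;L_q(E))=L_q(\ell_q(G;E))$.
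\end{proof}

For intervals in $\Z$, the lattice maximal inequality holds in every UMD Banach lattice, by the work of Bourgain \cite{Bo} and Rubio de Francia \cite{RF}. Proposition~\ref{lattice} does not reach that generality, since it needs one exponent to start from.

\begin{problem}
Does Theorem~\ref{thA} hold with $\ell_q$ replaced by an arbitrary UMD Banach lattice?
\end{problem}

The group in Theorem~\ref{thB}(ii) contains every finite group, so there is a wide gap between it and the groups of Theorem~\ref{thA}.

\begin{problem}
Which amenable groups satisfy the conclusion of Theorem~\ref{thA} for all their tempered F{\o}lner sequences? In particular, do nilpotent groups?
\end{problem}

\end{document}
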